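\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[2]{\par\bigskip\noindent$\bullet$ {\bf #1 step}: {\it #2}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\large\bf An Elementary Proof of the Regularity of\\ Weakly Holomorphic Subbundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\noindent{\bf Abstract.} {\small Uhlenbeck and Yau showed that an orthogonal projection $\pi$ of Sobolev class $L^2_1$ in a Hermitian holomorphic vector bundle, subject to $(\Id-\pi)\circ D''\pi=0$, is the projection onto a coherent subsheaf. Earlier proofs depend on the theorem that a measurable, separately meromorphic function is meromorphic. We give a short self-contained proof which does without that theorem and uses neither currents nor curvature. In one variable, a Neumann series produces holomorphic sections of $\mathrm{Im}\,\pi$. Polynomial approximation then shows, in any dimension, that $\mathrm{Im}\,\pi$ is holomorphic wherever $\pi$ has small energy. The remaining set is so thin that linear algebra on Laurent coefficients gives a meromorphic extension across it.}

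\section{Introduction}

Consider a complex manifold $X$ of dimension $n$ and a holomorphic vector bundle $E\to X$ of rank $r$ with a $C^\infty$ Hermitian metric $h$. A coherent subsheaf of $\cO(E)$ with torsion-free quotient is a subbundle away from an analytic set of codimension $\geq2$. The orthogonal projection $\pi$ onto this subbundle satisfies
\begin{equation}\label{weak}
\pi=\pi^\star=\pi^2,\qquad (\Id-\pi)\circ D''\pi=0,
\end{equation}
where $D''$ is the $\bar\partial$-operator of $\mathrm{End}\,E$. Near every point of $X$ it is of class $L^2_1$, that is, square integrable together with its first derivatives (see the introduction of [Pop05]). A section of $\mathrm{End}\,E$ which is locally of class $L^2_1$ and satisfies (\ref{weak}) almost everywhere is known as a {\it weakly holomorphic subbundle}. Our subject is the converse, due to Uhlenbeck and Yau [UY86, UY89]. It is usually stated on a compact K\"ahler manifold, but it is local and needs neither assumption.

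\begin{The}\label{main}
Let $\pi$ be a weakly holomorphic subbundle of $(E,h)$. The local holomorphic sections $s$ of $E$ with $\pi s=s$ almost everywhere form a coherent subsheaf $\cF\subset\cO(E)$. There is an analytic set $S\subset X$ of codimension $\geq2$ such that, once $\pi$ has been modified on a set of measure zero:
\begin{enumerate}
\item[1)] $\pi$ is $C^\infty$ on $X\setminus S$;
\item[2)] the relations (\ref{weak}) hold at every point of $X\setminus S$;
\item[3)] over $X\setminus S$, the image of $\pi$ is a holomorphic subbundle of $E$, and $\cF$ is its sheaf of sections.
\end{enumerate}
\end{The}

This theorem supplies the destabilizing subsheaf in Uhlenbeck and Yau's construction of Hermitian--Einstein metrics on stable bundles. The proofs known to us all have two parts:
\begin{enumerate}
\item[(i)] $\mathrm{Im}\,\pi$ is holomorphic on almost every complex line;
\item[(ii)] a measurable function which is meromorphic on almost every line is meromorphic.
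\end{enumerate}
Uhlenbeck and Yau treat (i) as a nonlinear regularity problem for maps into a compact K\"ahler manifold; see also [LT06, \S6.6]. Popovici [Pop05], whose work is the closest to ours, obtains (i) by constructing sections of $\mathrm{Im}\,\pi$. He reduces to a flat metric, proves a Lelong--Poincar\'e inequality for the determinant of the quotient bundle, which requires multiplying distributions, and then divides by a section of that determinant. For (ii) he quotes a theorem of Shiffman [Shi86, Corollary 2]. The route through (i) and (ii) is also the one recorded in the recent paper of Caniato [Can26].

We shorten (i) and bypass (ii). Like [Pop05], we construct sections, but we get them from a single identity:
\begin{equation}\label{key}
\bar\partial v+(\bar\partial\pi)\,v=0\quad\Longrightarrow\quad
\bar\partial(\pi v)=(\Id-\pi)(\bar\partial\pi)\,v=0 .
\end{equation}
In one variable the linear equation on the left is solved by a Neumann series. This proves (i) in a few lines, and it gives a {\it bound} when the energy $\int|d\pi|^2$ is small. Statement (ii) discards the energy and therefore has to cope with poles that move in a merely measurable way from line to line. By keeping the energy, we need separate analyticity only for bounded holomorphic functions, and we can afford to shrink the domain by an arbitrarily large factor. That case amounts to summing a geometric series. It shows that $\mathrm{Im}\,\pi$ is holomorphic off a closed set of zero $(2n-2)$-dimensional Hausdorff measure, and such a set is easy to cross.

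The tools combined here are classical. Solving $\bar\partial v+\alpha v=0$ with the Cauchy transform is the usual way of finding holomorphic frames on a Riemann surface. For $\alpha\in L^2$, bounded frames require further hypotheses (see [Sha13], which builds on work of H\'elein), but an unbounded $v$ is enough in (\ref{key}). Lemma \ref{remez} is an inequality of Remez type. Lemma \ref{cross} is an easy case of the cross theorem of Bernstein and Siciak, proved by Bernstein's method of polynomial approximation; see [JP11], and [Shi89] for almost-everywhere versions. Bounding a singular set by means of a small-energy statement is standard for harmonic maps [SU82]. For pseudoholomorphic maps it is done with a monotonicity formula, which rests on the closedness of the pulled-back K\"ahler form (see [Can26], where this closedness is deduced from [Shi86]); we need neither. Finally, our third step is Levi's extension argument [Lev10], applied along a line chosen as in [Shi68].

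All these arguments are given in full. Besides basic facts on Sobolev and holomorphic functions, we quote only the Hardy--Littlewood--Sobolev inequality, the density theorem for integrable functions, and two textbook properties of coherent sheaves. Each is stated where it is used.

\section{Preliminaries}

We write $\Delta_R=\{w\in\C:|w|<R\}$ and $\Delta=\Delta_1$. Points of $\C^n=\C^{n-1}\times\C$ are written $z=(x,w)$. The Lebesgue measure of a set $G$ is $|G|$, Hausdorff measure is $\cH^k$, and $\|u\|^2_{L^2_1}=\int(|u|^2+|du|^2)$.

In a holomorphic frame of $E$, the operator $D''$ acts as $\bar\partial$ on matrix entries, and an $h$-orthogonal projection has locally bounded entries. Accordingly, call an $r\times r$ matrix function $\pi$ on a domain $\Omega\subset\C^n$ {\it admissible} if
\[
\pi\in L^2_1\cap L^\infty,\qquad \pi^2=\pi,\qquad(\Id-\pi)\,\bar\partial\pi=0\quad\mbox{a.e.}
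\]
The metric will not reappear until the last lines of the proof. Admissibility is preserved by complex affine changes of variable and by changes of basis of $\C^r$. By Fubini's theorem for Sobolev functions, if $\pi$ is admissible on a product, so are $\pi(x,\cdot)$ and $\pi(\cdot,w)$ for almost all $x$ and $w$.

The rank of $\pi$ equals its trace. It is thus an integer-valued $L^2_1$ function, hence almost everywhere equal to a constant $p$. If $p=0$ or $p=r$ there is nothing to prove. So we fix $p$ with $0<p<r$, consider only admissible maps of rank $p$, and put $q=r-p$. Set
\[
F=\mathrm{Im}\,\pi,\qquad
\pi_0=\begin{pmatrix}\Id_p&0\\0&0\end{pmatrix},\qquad
\Gamma(f)=\{(\xi,f\xi):\xi\in\C^p\}\subset\C^r,
\]
where $f$ is a $q\times p$ matrix. A subspace of the form $\Gamma(f)$ will be called a {\it graph}. Bounds on $f$ refer to its entries.

The first lemma says that $\pi$ is close to $\pi_0$ at some scale around most points.

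\begin{Lem}\label{blow}
Let $\pi$ be admissible on $\Omega$ and let $T,\eps>0$. For $\cH^{2n-2}$-almost every $a\in\Omega$, hence for every $a$ if $n=1$, there are $\rho>0$ and a basis of $\C^r$ in which
\[
\|\pi(a+\rho\,\cdot)-\pi_0\|_{L^2_1(\Delta_T^n)}\leq\eps .
\]
\end{Lem}

\begin{pf}
The density theorem [EG92, \S2.4.3], a consequence of Vitali's covering lemma, states that if $e\in L^1_{\rm loc}(\mathbb R^m)$ and $0\leq k<m$, then $\rho^{-k}\int_{|z-a|<\rho}|e|\to0$ as $\rho\to0$ for $\cH^k$-almost every $a$. Take $e=|d\pi|^2$ and $k=2n-2$. For such a point $a$, the differentials of the uniformly bounded maps $\pi(a+\rho\,\cdot)$ tend to $0$ in $L^2(\Delta^n_T)$. By Poincar\'e's inequality, these maps converge in $L^2_1(\Delta_T^n)$ to a constant matrix along some sequence $\rho\to0$. The limit is an idempotent of trace $p$, so it equals $\pi_0$ in a suitable basis.
\end{pf}

The other two lemmas concern scalar functions. In both, $L^2$ norms are taken for Lebesgue measure normalized to have total mass $1$. Put $\kappa=3^{4^{n+1}}$ and $R_n=2\kappa^2$.

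\begin{Lem}\label{remez}
If $G\subset\Delta^n$ is measurable and $|G|\geq\frac14|\Delta^n|$, every polynomial $u$ of degree $\leq d$ satisfies $\sup_{\Delta^n}|u|\leq\kappa^d\,\|u\|_{L^2(G)}$.
\end{Lem}

\begin{pf}
We may assume that $\sup_{\Delta^n}|u|=|u(a)|=1$, with $a\in\overline{\Delta}{}^n$. The maximum principle for the polynomials $t\mapsto t^du(z/t)$, $z\in\Delta^n$, gives $|u|\leq3^d$ on $\Delta_3^n$. The polydisc $W=a+\Delta_2^n$ satisfies $G\subset W\subset\Delta_3^n$ and $|W|\leq4^{n+1}|G|$. By the sub-mean value inequality for $\log|u|$ and the concavity of the logarithm,
\[
0\leq\frac1{|G|}\int_W\log|u|
\leq\frac1{|G|}\int_G\log|u|+4^{n+1}d\log3
\leq\log\|u\|_{L^2(G)}+d\log\kappa .
\]
This is the required inequality.
\end{pf}

\begin{Lem}\label{cross}
Let $n\geq2$, and let $A\subset\Delta^{n-1}$ and $B\subset\Delta$ be measurable, with $|A|\geq\frac12|\Delta^{n-1}|$ and $|B|\geq\frac12|\Delta|$. Let $f$ be a measurable function on $A\times B$. Suppose that almost every slice $f(x,\cdot)$, respectively $f(\cdot,w)$, agrees a.e.\ with the restriction of a holomorphic function bounded by $M$ on $\Delta_{R_n}$, respectively on $\Delta_{R_n}^{n-1}$. Then $f$ agrees a.e.\ on $A\times B$ with a holomorphic function on $\Delta^n$ bounded by $16M$.
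\end{Lem}

\begin{pf}
Let $P_k$ and $Q_k$ be the orthogonal projections of $L^2(A)$ and $L^2(B)$ onto the holomorphic polynomials of degree $<k$. Let each act on $L^2(A\times B)$ in its own variable. Then $f_k=P_kQ_kf$ is a polynomial of degree $<k$ in $x$ and in $w$, and $f_0=0$.

By Cauchy's inequalities, a slice of $f$ differs on the unit polydisc from its Taylor polynomial of degree $<k$ by at most $M\sum_{j\geq k}R_n^{-j}\leq2MR_n^{-k}$. An orthogonal projection does at least as well in $L^2$. Hence, in $L^2(A\times B)$,
\[
\|f-f_k\|\leq\|f-P_kf\|+\|P_k(f-Q_kf)\|\leq4MR_n^{-k}.
\]
The polynomial $f_{k+1}-f_k$ has degree $\leq2k$, so Lemma \ref{remez} with $G=A\times B$ gives
\[
\sup_{\Delta^n}|f_{k+1}-f_k|\leq\kappa^{2k}\cdot8MR_n^{-k}=8M\,2^{-k}.
\]
Thus $(f_k)$ converges uniformly on $\Delta^n$ to a holomorphic function bounded by $16M$, and it converges to $f$ in $L^2(A\times B)$.
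\end{pf}

\section{Proof of Theorem \ref{main}}

The first two steps establish the following statement by induction on $n$. The last two deduce the theorem from it.

\begin{Prop}\label{small}
For every $R>0$ there are constants $T>R$, $\eps>0$ and $M$, depending only on $n$, $r$ and $R$, with the following property. If $\pi$ is admissible on $\Delta^n_T$ and $\|\pi-\pi_0\|_{L^2_1(\Delta_T^n)}\leq\eps$, then $F=\Gamma(f)$ a.e.\ on $\Delta_R^n$, where $f$ is holomorphic and bounded by $M$.
\end{Prop}

By dilation, it suffices in each dimension to treat $R=1$.

For an admissible $\pi$ on $\Omega$, call a point {\it regular} if $F$ agrees a.e.\ near it with a holomorphic subbundle. Let $\Sigma$ be the set of the other points; it is closed in $\Omega$. The local subbundles agree on overlaps by continuity, so we regard $F$ as a holomorphic subbundle over $\Omega\setminus\Sigma$. As soon as Proposition \ref{small} is known in dimension $n$, Lemma \ref{blow} gives
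\begin{equation}\label{thin}
\cH^{2n-2}(\Sigma)=0 .
\end{equation}

\step{First}{one variable}

Let $n=1$, $R=1$ and $T=2$. The letter $C$ denotes constants depending only on $r$. For a function $u$ on $\Delta_2$, extended by zero, let $Ku$ be its Cauchy transform. This is the convolution of $u$ with the fundamental solution $\mathrm{const}/z$ of $\partial/\partial\bar z$. The Hardy--Littlewood--Sobolev inequality [Ste70, Chapter V, Theorem 1] says that convolution with $1/|z|$ is bounded from $L^{4/3}(\C)$ to $L^4(\C)$. With $\alpha=\partial\pi/\partial\bar z$ and norms taken on $\Delta_2$, every $r\times r$ matrix function $v\in L^4$ therefore satisfies
\[
\|K(\alpha v)\|_{L^4}\leq C\|\alpha v\|_{L^{4/3}}\leq C\|\alpha\|_{L^2}\|v\|_{L^4}\leq C\eps\|v\|_{L^4}.
\]
For small $\eps$, the Neumann series yields $v\in L^4$ with
\[
v+K(\alpha v)=\Id,\qquad\|v-\Id\|_{L^4}\leq C\eps .
\]
Then $\partial v/\partial\bar z=-\alpha v\in L^{4/3}$, and $s=\pi v$ satisfies, as a distribution,
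\[
\frac{\partial s}{\partial\bar z}=\alpha v-\pi\alpha v=(\Id-\pi)\,\alpha\,v=0 .
\]
The Leibniz rule applies here because the mollifications of $\pi$ converge to $\pi$ locally in $L^2_1$ and in $L^4$. By Weyl's lemma, $s$ is holomorphic. Moreover
\[
\|s-\pi_0\|_{L^1}\leq\|\pi-\pi_0\|_{L^1}+\|\pi\|_{L^2}\|v-\Id\|_{L^2}\leq C\eps,
\]
so $|s-\pi_0|\leq C\eps$ on $\Delta$ by the mean value property. Write the first $p$ columns of $s$ as $\binom{s'}{s''}$, with $s'$ of size $p\times p$. On $\Delta$, the matrix $s'$ is close to $\Id_p$ and $s''$ is close to $0$. For small $\eps$, it follows that $f=s''(s')^{-1}$ is holomorphic and bounded by $1$ there. The columns of $s=\pi v$ lie in $F$ a.e., so $\Gamma(f)\subset F$ a.e. Both spaces have dimension $p$, and Proposition \ref{small} follows for $n=1$.

By (\ref{thin}), in one variable $\Sigma$ is empty for every admissible $\pi$, whatever its energy. This gives an identity principle in all dimensions.

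\begin{Cor}\label{ident}
Let $\pi$ be admissible on $V\times\Delta_t$, where $V\subset\C^{n-1}$ is a polydisc, and let $s:V\times\Delta_t\to\C^r$ be holomorphic. If $s\in F$ a.e.\ on $V\times B$ for some $B\subset\Delta_t$ of positive measure, then $s\in F$ a.e.\ on $V\times\Delta_t$.
\end{Cor}

\begin{pf}
For almost every $x$, the slice $F(x,\cdot)$ agrees a.e.\ with a holomorphic subbundle over $\Delta_t$. The image of $s(x,\cdot)$ in the quotient bundle is holomorphic and vanishes a.e.\ on $B$, so it vanishes identically. Fubini's theorem concludes.
\end{pf}

\step{Second}{induction on the dimension}

Let $n\geq2$. Apply Proposition \ref{small} in dimensions $1$ and $n-1$ with the radius $R_n$ of Lemma \ref{cross}, and choose constants $T,\eps,M$ valid for both. We claim that $T,\eps,16M$ work in dimension $n$ for $R=1$.

Suppose that $\|\pi-\pi_0\|_{L^2_1(\Delta^n_T)}\leq\eps$. Disregarding the null sets of slices that are not admissible of rank $p$, put
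\begin{align*}
A&=\{x\in\Delta^{n-1}:\ \|\pi(x,\cdot)-\pi_0\|_{L^2_1(\Delta_T)}\leq\eps\},\\
B&=\{w\in\Delta:\ \|\pi(\cdot,w)-\pi_0\|_{L^2_1(\Delta_T^{n-1})}\leq\eps\}.
\end{align*}
In each case the square of the slice norm has integral at most $\eps^2$. So $\Delta^{n-1}\setminus A$ and $\Delta\setminus B$ have measure at most $1$, which is less than half of $|\Delta^{n-1}|$ and of $|\Delta|$.

For $x\in A$, the slice $F(x,\cdot)$ is a.e.\ on $\Delta_{R_n}$ the graph of a holomorphic matrix bounded by $M$. For $w\in B$, the slice $F(\cdot,w)$ is a.e.\ on $\Delta_{R_n}^{n-1}$ the graph of a holomorphic matrix $f_w$ bounded by $M$. In particular $F=\Gamma(\varphi)$ a.e.\ on $A\times B$ for some $\varphi$. This $\varphi$ is measurable, because it depends continuously on the idempotent $\pi$ wherever the image of $\pi$ is a graph, which is an open condition.

Lemma \ref{cross} applies to the entries of $\varphi$. It gives a holomorphic matrix $f$ on $\Delta^n$, bounded by $16M$ and equal to $\varphi$ a.e.\ on $A\times B$. For almost every $w\in B$, the holomorphic matrices $f(\cdot,w)$ and $f_w$ agree a.e.\ on $A$, hence on all of $\Delta^{n-1}$. Thus $F=\Gamma(f)$ a.e.\ on $\Delta^{n-1}\times B$. Corollary \ref{ident}, applied to the columns of $\binom{\Id_p}{f}$, gives $\Gamma(f)\subset F$ a.e.\ on $\Delta^n$, and the dimensions agree. This proves Proposition \ref{small}, and with it (\ref{thin}), in every dimension.

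\step{Third}{crossing the set $\Sigma$}

\begin{Prop}\label{mero}
Let $\pi$ be admissible on $\Omega$. Every point of $\Omega$ has a connected neighbourhood on which, in a suitable basis of $\C^r$, we have $F=\Gamma(g/b)$ a.e.\ for some holomorphic matrix $g$ and some holomorphic function $b\not\equiv0$.
\end{Prop}

\begin{pf}
At a regular point this holds with $b=1$, so we may assume $n\geq2$. Take the given point as origin. The projection $\C^n\setminus\{0\}\to\mathbb P^{n-1}$ is locally Lipschitz and its target has real dimension $2n-2$. By (\ref{thin}), it maps $\Sigma\setminus\{0\}$ to a set of measure zero. Hence some complex line through $0$ misses $\Sigma\setminus\{0\}$, and we make it the $w$-axis.

Fix a small punctured disc about $0$ in this axis, and a basis of $\C^r$ in which $F$ is a graph at one of its points. Since $F$ is holomorphic along the punctured disc, it is a graph there outside a discrete set, and therefore along a whole circle centred at $0$. By compactness, there are a polydisc $V\subset\C^{n-1}$ about $0$ and an annulus $N=\{t'<|w|<t\}$, with $V\times\Delta_t\subset\Omega$, such that
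\[
F=\Gamma(f)\ \mbox{ on }V\times N,\qquad f(x,w)=\sum_{j\in\mathbb Z}c_j(x)\,w^j,
\]
where $f$ and the matrices $c_j$ are holomorphic.

For almost every $x\in V$, the first step shows that $F(x,\cdot)$ is a holomorphic subbundle over all of $\Delta_t$. So $f(x,\cdot)$ extends meromorphically to $\Delta_t$. It has finitely many poles, since none lies in $N$, and multiplication by a nonzero polynomial $\sum_{i=0}^m b_iw^i$ removes them. In other words, for some $m$ the linear system
\begin{equation}\label{system}
\sum_{i=0}^m b_i\,c_{-j-i}(x)=0\qquad(j=1,2,\dots),
\end{equation}
read entry by entry, has a nonzero solution $(b_0,\dots,b_m)$. One value of $m$ serves for a set of $x$ of positive measure. The minors of order $m+1$ of (\ref{system}) are holomorphic on $V$ and vanish on this set, so they vanish identically. The system thus has a nonzero solution over the fraction field of the integral domain $\cO(V)$. Clearing denominators, we get a nonzero solution with all $b_i\in\cO(V)$.

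Put $b(x,w)=\sum_{i=0}^m b_i(x)w^i$. By (\ref{system}), the Laurent series of $bf$ has no negative powers of $w$. So $bf$ extends to a holomorphic matrix $g$ on $V\times\Delta_t$. The columns of $\binom{b\,\Id_p}{g}$ lie in $F$ on $V\times N$, hence a.e.\ on $V\times\Delta_t$ by Corollary \ref{ident}. Outside the null set $\{b=0\}$ they span the $p$-dimensional space $\Gamma(g/b)$.
\end{pf}

\step{Fourth}{the coherent sheaf}

Let $\pi$ and $\cF$ be as in Theorem \ref{main}. By Proposition \ref{mero}, in a suitable holomorphic frame near any point of $X$, the sheaf $\cF$ is the kernel of
\[
\cO^p\oplus\cO^q\longrightarrow\cO^q,\qquad(s',s'')\longmapsto g\,s'-b\,s'' .
\]
Kernels and cokernels of morphisms of coherent sheaves are coherent, so $\cF$ and $\cO(E)/\cF$ are coherent. The quotient embeds locally in $\cO^q$ and is therefore torsion-free. A torsion-free coherent sheaf on a complex manifold is locally free outside an analytic set of codimension $\geq2$ [Kob87, V.5]. Let $S$ be this set for $\cO(E)/\cF$.

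Over $X\setminus S$ the inclusion $\cF\subset\cO(E)$ splits locally, so $\cF$ is the sheaf of sections of a holomorphic subbundle $F'$. Where $b\neq0$ we have $F'=\Gamma(g/b)$, so $F'=\mathrm{Im}\,\pi$ almost everywhere. Since $\pi=\pi^\star=\pi^2$, the section $\pi$ agrees almost everywhere with the $h$-orthogonal projection onto $F'$, which is $C^\infty$ on $X\setminus S$. Replacing $\pi$ by this projection gives 1) and 3). The relations (\ref{weak}) hold almost everywhere, hence everywhere on $X\setminus S$ by continuity, which is 2). Theorem \ref{main} is proved. \hfill$\Box$

\vspace{3ex}
\begin{center}{\bf References}\end{center}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

[Can26] R. Caniato --- {\it Sharp Partial Regularity of Weakly Pseudoholomorphic Maps Into Projective Algebraic Varieties} --- arXiv:2611.24815.

[EG92] L. C. Evans, R. F. Gariepy --- {\it Measure Theory and Fine Properties of Functions} --- CRC Press, 1992.

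[JP11] M. Jarnicki, P. Pflug --- {\it Separately Analytic Functions} --- EMS Tracts in Mathematics {\bf 16}, 2011.

[Kob87] S. Kobayashi --- {\it Differential Geometry of Complex Vector Bundles} --- Princeton University Press, 1987.

[Lev10] E. E. Levi --- {\it Studii sui punti singolari essenziali delle funzioni analitiche di due o pi\`u variabili complesse} --- Ann. Mat. Pura Appl. {\bf 17} (1910), 61--87.

[LT06] M. L\"ubke, A. Teleman --- {\it The Universal Kobayashi--Hitchin Correspondence on Hermitian Manifolds} --- Mem. Amer. Math. Soc. {\bf 183} (2006). Section numbers refer to arXiv:math/0402341.

[Pop05] D. Popovici --- {\it A Simple Proof of a Theorem by Uhlenbeck and Yau} --- Math. Z. {\bf 250} (2005), 855--872; arXiv:math/0311031.

[Sha13] B. Sharp --- {\it Critical $\bar\partial$ Problems in One Complex Dimension and Some Remarks on Conformally Invariant Variational Problems in Two Real Dimensions} --- arXiv:1301.2549.

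[Shi68] B. Shiffman --- {\it On the Removal of Singularities of Analytic Sets} --- Michigan Math. J. {\bf 15} (1968), 111--120.

[Shi86] B. Shiffman --- {\it Complete Characterization of Holomorphic Chains of Codimension One} --- Math. Ann. {\bf 274} (1986), 233--256.

[Shi89] B. Shiffman --- {\it Separate Analyticity and Hartogs Theorems} --- Indiana Univ. Math. J. {\bf 38} (1989), 943--957.

[Ste70] E. M. Stein --- {\it Singular Integrals and Differentiability Properties of Functions} --- Princeton University Press, 1970.

[SU82] R. Schoen, K. Uhlenbeck --- {\it A Regularity Theory for Harmonic Maps} --- J. Differential Geom. {\bf 17} (1982), 307--335.

[UY86] K. Uhlenbeck, S.-T. Yau --- {\it On the Existence of Hermitian--Yang--Mills Connections in Stable Vector Bundles} --- Comm. Pure Appl. Math. {\bf 39} (1986), S257--S293.

[UY89] K. Uhlenbeck, S.-T. Yau --- {\it A Note on Our Previous Paper: On the Existence of Hermitian--Yang--Mills Connections in Stable Vector Bundles} --- Comm. Pure Appl. Math. {\bf 42} (1989), 703--707.

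}

\end{document}
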